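# Hearing a triangle with a bounded number of eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute integer $N$ such that two Euclidean triangles with the same first $N$ Dirichlet eigenvalues are congruent. Chang and DeTurck obtained in 1989 such a number depending on the triangle. The difficulty lies in thin triangles, whose lowest eigenvalues cluster and may be almost those of a circular sector. We combine a Born–Oppenheimer approximation with a Neumann-to-Dirichlet reduction at the wide end. This gives an exact quantization rule in terms of Bessel zeros and of an effective radius which depends holomorphically on the energy. The common eigenvalues of two such triangles become zeros of one holomorphic function, and we bound their number. We also show that three eigenvalues suffice within an open family of thin triangles.

## 1. Introduction and main results

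### 1.1. Motivations

A triangle is fixed up to congruence by three numbers, whereas its Dirichlet spectrum is an infinite sequence. Durso [4] proved with the wave trace that this sequence determines a triangle among all triangles. Grieser and Maronna [9] gave a second proof with the heat trace. Both proofs use arbitrarily high frequencies, and one may ask how many eigenvalues are really needed.

Chang and DeTurck [2] showed that finitely many are enough, their number depending on the first two eigenvalues of the triangle. This gives no control as the triangle degenerates. Antunes and Freitas [1] conjectured, on numerical grounds, that $\lambda_1,\lambda_2,\lambda_3$ always suffice. They also observed that $\lambda_1,\lambda_2,\lambda_4$ do not, and this was proved by Gómez-Serrano and Orriols [7]. See [12] for a survey. To our knowledge, it has remained open whether *any* fixed number of eigenvalues determines all triangles. This is the question we settle.

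The obstacle is the small angle limit. Eigenvalue expansions in this limit are due to Freitas [5], Friedlander and Solomyak [6], Dauge and Raymond [3] and Ourmières-Bonafos [15]. We take two ideas from [3]. The first is the Born–Oppenheimer reduction to a triangular potential well. The second is to separate the first transverse mode, which varies slowly, from the other modes, which form a boundary layer and can be eliminated by a coercive interface problem. In [3] this separation is performed order by order in a formal series. Here we perform it exactly, at complex energy. The effective length it produces is an energy-dependent relative of the one used by Grieser and Jerison [8] for long rectangles with a perturbed end.

### 1.2. The Dirichlet Laplacian on triangles

We denote by $\lambda_1(T)\le\lambda_2(T)\le\dots$ the Dirichlet eigenvalues of a triangle $T$. Its vertices $A,B,C$ are labelled by increasing angles. The angle at $A$ is $\theta$ and the angle at $B$ is $\beta$, so that $\theta\le\beta<\pi/2$.

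#### 1.2.1. Basic properties

**Proposition 1.1.**

(i) *Each $\lambda_n$ is a continuous function of the side lengths, homogeneous of degree $-2$, and $\lambda_1<\lambda_2$.*

(ii) *Near a triangle for which $\lambda_n<\lambda_{n+1}$, the coefficients of $P_n(z)=\prod_{i\le n}(z-\lambda_i)$ are real-analytic in the side lengths.*

(iii) *Along a real-analytic arc of triangles, the eigenvalues can be relabelled so that each is analytic on the whole arc.*

(iv) *Two triangles with the same Dirichlet spectrum are congruent.*

*Proof.* An affine map transfers the problem to a fixed triangle, with constant coefficients analytic in the side lengths. Points (i)–(iii) then follow from the simplicity of the ground state and analytic perturbation theory [11, Chapter VII]. Point (iv) is proved in [4, 9]. ∎

#### 1.2.2. Statement of the main results

**Theorem 1.2.** *There exists an integer $N$ with the following property. If two triangles $T,\tilde T$ satisfy $\lambda_n(T)=\lambda_n(\tilde T)$ for $n=1,\dots,N$, then they are congruent.*

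In one of the degenerate regimes, the proof gives the conjectured number. Quantities attached to $\tilde T$ carry a tilde.

**Theorem 1.3.** *There exists $\varepsilon_0>0$ with the following property. Assume that $\theta\le\varepsilon_0\beta$, $\tilde\theta\le\varepsilon_0\tilde\beta$ and $\beta\le\varepsilon_0$. If $T$ and $\tilde T$ have the same first three eigenvalues, then they are congruent.*

### 1.3. Related questions

Asymptotic expansions of eigenvalues, even to all orders, do not by themselves imply Theorem 1.2. Two competing triangles may be closer to each other than any remainder, so that errors must be bounded by the *distance between the triangles*. Moreover, when $\theta\ll\beta$, the leading terms are those of a sector and see only two of the three parameters. Holomorphic dependence on the parameters solves the first problem. The exact quantization rule solves the second.

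Our proof uses compactness and gives no value for $N$. We do not prove the conjecture $N=3$.

### 1.4. Organization of the paper

Section 2 introduces the normal forms and splits the problem into three regimes. Section 3 solves the inverse problem for a one-dimensional well. Section 4 applies it to triangles with two comparable small angles. Section 5 establishes the quantization rule. Section 6 counts common eigenvalues and completes the proofs.

## 2. Reductions

### 2.1. Triangles and half-strips

#### 2.1.1. The triangle as a graph

For $p,q>0$ we set

$$V(x)=p\max(-x,0)+q\max(x,0),\qquad h=\pi\big(1-\tfrac12V\big),\qquad T_{p,q}=\{0<y<h(x)\}.$$

Every triangle is similar to $T_{p,q}$ with $p=\frac2\pi\tan\theta$ and $q=\frac2\pi\tan\beta$. When $\theta\to0$, the conditions $q/p\to\infty$ and $\theta/\beta\to0$ are equivalent.

#### 2.1.2. The triangle as a half-strip

Let $\nu=\pi/\theta$. Take polar coordinates $(r,\varphi)$ at $A$, with $\varphi=0$ on $AB$, and set $x=\nu\log(r/\nu)$, $y=\nu\varphi$. This conformal map turns the eigenvalue problem into

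$$-\Delta U=\lambda e^{2x/\nu}U,\qquad U\in H^1_0(\Omega_\Gamma),\qquad \Omega_\Gamma=\{0<y<\pi,\ x<\Gamma(y)\}.\tag{2.1}$$

The function $\Gamma$ is given by the law of sines. We use two normalizations of the size.

- *Sharp end*, used when $\beta$ is small. We take $|AC|=\nu$, and then
$$\Gamma(y)=\nu\log\frac{\sin(\beta+\theta)}{\sin(\beta+y/\nu)}.\tag{2.2}$$
- *Blunt end*, used when $b=\cot(\beta+\theta/2)\ge0$ is bounded by a constant $b_0$. We put $L=\pi b_0+1$ and give the bisector from $A$ the length $\nu e^{L/\nu}$. Then
$$\Gamma(y)=L-\nu\log\Big(\cos\frac{y-\pi/2}{\nu}+b\sin\frac{y-\pi/2}{\nu}\Big).\tag{2.3}$$

In (2.3), the value $b=0$ corresponds to isosceles triangles, and $b\mapsto-b$ corresponds to the reflection $y\mapsto\pi-y$.

### 2.2. Models

#### 2.2.1. The triangular well

Let $E_1(p,q)<E_2(p,q)<\dots$ be the eigenvalues of $-\partial_x^2+V$ on $\mathbb R$. We allow $q=\infty$, meaning the Dirichlet problem on $\mathbb R_-$. Then $E_n(p,\infty)=p^{2/3}z_n$, where $-z_n$ is the $n$-th zero of the Airy function. We have $E_n(\varepsilon p,\varepsilon q)=\varepsilon^{2/3}E_n(p,q)$. By monotone convergence of forms, $q\mapsto E_n(1,q)$ is continuous on $(0,\infty]$.

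#### 2.2.2. Zeros of Bessel functions

Let $j_{\nu,n}$ be the $n$-th positive zero of $J_\nu$, and $m_n(\nu)=2\log(j_{\nu,n}/\nu)$. For fixed $n$, one has [14, §10.21]

$$m_n(\nu)=(2/\nu)^{2/3}(z_n+o(1))\qquad(\nu\to\infty).\tag{2.4}$$

All the zeros solve the same differential equation, due to Watson [16, §15.6]:

$$\frac{dj}{d\nu}=2j\int_0^\infty K_0(2j\sinh s)\,e^{-2\nu s}\,ds.\tag{2.5}$$

We introduce, for $|\operatorname{Im}m|<\pi$,

$$Y(m)=2\int_0^\infty K_0(e^{m/2}s)e^{-s}ds-2=2\int_0^\infty\frac{du}{1+e^{m/2}\cosh u}-2 .$$

The last expression gives $Y(0)=0$, $Y'(0)=-\frac23$, and $Y(m)\to+\infty$ as $m\to-\infty$.

**Lemma 2.1.** *Let $\nu^{-2}\le\rho\le1$ and $\tilde\nu=\nu e^\eta$, with $|\eta|$ small enough. There is a holomorphic function $\Phi$ on $|m|\le\rho/2$ such that $\Phi(m_n(\nu))=m_n(\tilde\nu)$ whenever $m_n(\nu)$ is in this disc, and*

$$\Phi(m)=m+\eta Y(m)+O(|\eta|\nu^{-2}+\eta^2\rho).$$

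*Proof.* Equation (2.5) reads $\nu\,dm_n/d\nu=Y_\nu(m_n)$. Here $Y_\nu$ is defined like $Y$, with $s$ replaced by $s_\nu=2\nu\sinh(s/2\nu)$ in the argument of $K_0$. The function $zK_0'(z)$ is bounded for $|\arg z|\le\frac12$, and $0\le\log(s_\nu/s)\le s^2/\nu^2$. Hence $Y_\nu-Y=O(\nu^{-2})$ on $|m|\le1$, and $Y_\nu=O(\rho)$ on $|m|\le\rho$. We take for $\Phi$ the flow of this holomorphic equation from $\nu$ to $\tilde\nu$. It moves points by $O(|\eta|\rho)$, and the expansion follows from its integral form. ∎

### 2.3. The three regimes

Consider a sequence of pairs $(T_j,\tilde T_j)$ of *non-congruent* triangles. Let $N_j$ be the largest integer such that their first $N_j$ eigenvalues coincide. We shall prove the following three statements.

**Proposition 2.2.** *If $\theta_j$ and $\tilde\theta_j$ are bounded away from $0$, then $N_j$ does not tend to infinity.*

**Proposition 2.3.** *If $\theta_j\to0$, $\tilde\theta_j\to0$ and $N_j\to\infty$, then $\theta_j/\beta_j\to0$ and $\tilde\theta_j/\tilde\beta_j\to0$.*

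**Proposition 2.4.** *If $\theta_j/\beta_j\to0$ and $\tilde\theta_j/\tilde\beta_j\to0$, then $N_j$ does not tend to infinity. If in addition $\beta_j\to0$, then $\liminf N_j\le2$.*

### 2.4. Notation

We usually omit the index $j$, and we pass to subsequences freely. We write $\lambda=e^t$ and $\phi(y)=\sqrt{2/\pi}\,\sin y$. Functions are extended by zero across Dirichlet boundaries. For such a function $u(x,y)$, we set $f_u(x)=\int_0^\pi u\,\phi\,dy$.

## 3. Toy model in one dimension

For finite $p,q$, set $S=1/p+1/q$ and $\Sigma=p+q$. These two numbers determine the unordered pair $\{p,q\}$.

Off the diagonal $p=q$, they are local coordinates. Near the diagonal, a symmetric holomorphic function of $(p,q)$ is a holomorphic function of $(p+q,pq)$, hence of $(S,\Sigma)$. In both cases, uniform convergence of such functions near a point $(p,q)$ implies uniform convergence near the corresponding point $(S,\Sigma)$.

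**Lemma 3.1.**

(i) *Let $p\le q<\infty$, $\tilde p\le\tilde q\le\infty$ and $a\in\mathbb R$. If $a+E_n(p,q)=E_n(\tilde p,\tilde q)$ for all $n$, then $a=0$ and $(p,q)=(\tilde p,\tilde q)$.*

(ii) *Let $0<p,q<\infty$. If $\dot a+\dot S\,\partial_SE_n+\dot\Sigma\,\partial_\Sigma E_n=0$ at this point for all $n$, then $\dot a=\dot S=\dot\Sigma=0$.*

*Proof.* At energy $-z$, the Wronskian of the solutions decaying at $-\infty$ and at $+\infty$ is

$$F_{p,q}(z)=-p^{1/3}\mathrm{Ai}'(p^{-2/3}z)\,\mathrm{Ai}(q^{-2/3}z)-q^{1/3}\mathrm{Ai}(p^{-2/3}z)\,\mathrm{Ai}'(q^{-2/3}z).$$

We also set $F_{p,\infty}(z)=\mathrm{Ai}(p^{-2/3}z)$. These are entire functions of order $3/2$. Their zeros are the numbers $-E_n$, and they are simple. In particular, $E_n$ is holomorphic in $(S,\Sigma)$.

Let $\xi=\frac23z^{3/2}$. The expansions of $\mathrm{Ai}$ and $\mathrm{Ai}'$ at infinity have the correction factors $1-\frac5{72\xi}$ and $1+\frac7{72\xi}$, respectively [14, §9.7]. They give

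$$\log F_{p,q}(z)=\log\frac{(pq)^{1/6}}{2\pi}-\frac23Sz^{3/2}+\frac{\Sigma}{48}z^{-3/2}+O(|z|^{-3}).\tag{3.1}$$

This holds uniformly for $|\arg z|\le3\pi/4$ and for $(p,q)$ in a small complex neighbourhood of a positive pair. The expansion of $\log F_{p,\infty}$, by contrast, contains the term $-\frac14\log z$.

(i) By Hadamard's factorization theorem, $\log F_{p,q}(z+a)-\log F_{\tilde p,\tilde q}(z)$ is affine in $z$. The logarithmic term excludes $\tilde q=\infty$. The terms in $z^{3/2}$, $z^{1/2}$ and $z^{-3/2}$ then give successively $S=\tilde S$, $a=0$ and $\Sigma=\tilde\Sigma$.

(ii) Let $\dot F$ be the derivative of $F_{p,q}(z+a)$ at $a=0$ in the direction $(\dot a,\dot S,\dot\Sigma)$. By assumption, it vanishes at all the zeros of $F=F_{p,q}$. Thus $\dot F/F$ is entire, and its order is at most $3/2$. Cauchy's estimates allow us to differentiate (3.1):

$$\dot F/F=-\tfrac23\dot Sz^{3/2}-S\dot a\,z^{1/2}+\mathrm{const}+\tfrac1{48}\dot\Sigma z^{-3/2}+O(|z|^{-5/2}),\qquad|\arg z|\le3\pi/4 .$$

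The remaining sector has opening $\pi/2<2\pi/3$. By the Phragmén–Lindelöf principle, $\dot F/F=O(|z|^{3/2})$ in the whole plane. So $\dot F/F$ is affine, and the three coefficients vanish. ∎

## 4. Born–Oppenheimer approximation for the triangle

### 4.1. Two-term asymptotics

We work on $T_{p,q}$ or on its right half $T^+_q=T_{p,q}\cap\{x>0\}$. Let $u\in H^1$ vanish on $\partial T_{p,q}$, and let $\mathcal E(u)=\|\nabla u\|^2-\|u\|^2$.

On each vertical slice, the first Dirichlet eigenvalue is $\pi^2/h^2\ge1+V$. On $(0,\pi)$, the second one is $4$. With Bessel's inequality, this gives

$$\mathcal E(u)\ge\iint\big(|\partial_xu|^2+V|u|^2\big)\ge\int\big(|f_u'|^2+V|f_u|^2\big),\qquad \mathcal E(u)\ge3\big(\|u\|^2-\|f_u\|^2\big).\tag{4.1}$$

Conversely, if $u=g(x)\sqrt{2/h}\,\sin(\pi y/h)$, then $\|u\|=\|g\|$ and

$$\mathcal E(u)=\int|g'|^2+\Big(\frac{\pi^2}{h^2}-1+\Big(\frac{\pi^2}3+\frac14\Big)\frac{h'^2}{h^2}\Big)|g|^2\,dx.\tag{4.2}$$

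The next statement is known for a fixed ratio $q/p$ [3, 6, 15]. We need it along arbitrary sequences.

**Proposition 4.1.** *If $p\to0$ and $q/p\to s\in(0,\infty]$, then for each $n$*

$$\log\lambda_n(T_{p,q})=p^{2/3}\big(E_n(1,s)+o(1)\big).$$

*Proof.* Use (4.2) with $g(x)=G(p^{1/3}x)$. Here $G$ ranges over an $n$-dimensional subspace of $C_c^\infty(\mathbb R)$, or of $C_c^\infty(\mathbb R_-)$ if $s=\infty$. On the support, $h'=O(p)$ and $\pi^2/h^2-1=V+O(p^{4/3})$. The min-max principle gives $\limsup p^{-2/3}(\lambda_n-1)\le E_n(1,s)$.

On the span of the first $n$ eigenfunctions, (4.1) gives $\|f_u\|^2\ge(1-o(1))\|u\|^2$. So $u\mapsto f_u$ is injective there. By (4.1) and the min-max principle again, $E_n(p,q)\le(1+o(1))(\lambda_n-1)$. ∎

### 4.2. Holomorphic dependence on the slopes

**Lemma 4.2.** *Fix $s\in[1,\infty)$ and $n$. For small $\varepsilon$, the function*

$$K_n^\varepsilon(p,q)=\varepsilon^{-2/3}\log\lambda_n(T_{\varepsilon p,\varepsilon q})$$

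*extends holomorphically to a complex neighbourhood of $(1,s)$ independent of $\varepsilon$. It converges there uniformly to $E_n(p,q)$ as $\varepsilon\to0$.*

*Proof.* Dilate the two halves of the triangle horizontally onto those of $T_{1,1}$. After multiplication by $\varepsilon$, the form $\mathcal E$ and the squared norm become

$$\mathcal E_{p,q}=\varepsilon^2p\,\mathsf a_-+p^{-1}\mathsf b_-+\varepsilon^2q\,\mathsf a_++q^{-1}\mathsf b_+,\qquad \mathcal M_{p,q}=p^{-1}\mathsf m_-+q^{-1}\mathsf m_+ .$$

Here $\mathsf a_\pm,\mathsf b_\pm,\mathsf m_\pm$ are the integrals over $T_{1,1}\cap\{\pm x>0\}$ of $|\partial_xu|^2$, $|\partial_yu|^2-|u|^2$ and $|u|^2$. All six forms are nonnegative. So for complex $p,q$ with $|p-1|\le\frac14$ and $|q/s-1|\le\frac14$, the forms $\mathcal E_{p,q}$ and $\mathcal M_{p,q}$ differ from $\mathcal E_{1,s}$ and $\mathcal M_{1,s}$ by perturbations of relative norm at most $\frac13$.

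Equip $H_0^1(T_{1,1})$ with the scalar product $\mathcal E_{1,s}$, and define $\mathcal K$ by $\mathcal E_{p,q}(\mathcal Ku,v)=\varepsilon^{2/3}\mathcal M_{p,q}(u,v)$. This operator is holomorphic in $(p,q)$. By Proposition 4.1, it is bounded uniformly in $\varepsilon$.

At $(1,s)$ it is self-adjoint, and its eigenvalue $\varepsilon^{2/3}/(\lambda_n-1)$ tends to $1/E_n(1,s)$. This eigenvalue is simple and uniformly separated from the rest of the spectrum. It therefore continues holomorphically to a fixed neighbourhood, on which it stays bounded and away from $0$. So $K_n^\varepsilon$ is uniformly bounded there. Proposition 4.1 and Vitali's theorem give the convergence. ∎

### 4.3. Proof of Proposition 2.3

Let $T$ and $\tilde T$ be similar to $T_{p,q}$ and $T_{\tilde p,\tilde q}$. Take any subsequence along which $q/p\to s$ and $\tilde q/\tilde p\to\tilde s$ in $[1,\infty]$. By symmetry, it is enough to exclude $s<\infty$.

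Put $\varepsilon=p$. There is a number $a_j$, which accounts for the sizes, such that

$$a_j+K_n^\varepsilon(1,q/p)=K_n^\varepsilon(\tilde p/p,\tilde q/p),\qquad n\le N_j.\tag{4.3}$$

Subtract the equations $n=1$ and $n=2$ and use Proposition 4.1. We find that $\tilde p/p$ has a limit $p_*\in(0,\infty)$, and then that $a_j$ has a limit $a$. Hence $a+E_n(1,s)=E_n(p_*,p_*\tilde s)$ for all $n$. Lemma 3.1(i) gives $a=0$, $p_*=1$ and $\tilde s=s$.

The functions $K_n^\varepsilon$ are symmetric in $(p,q)$, by reflection. By Lemma 4.2, they converge to $E_n$ with their derivatives in the variables $(S,\Sigma)$. Let $(S_j,\Sigma_j)$ and $(\tilde S_j,\tilde\Sigma_j)$ represent the two points in (4.3). The vector $(a_j,S_j-\tilde S_j,\Sigma_j-\tilde\Sigma_j)$ is nonzero, since the triangles are not congruent.

Divide (4.3) by the length of this vector and pass to the limit along a subsequence. We get a unit vector $(\dot a,\dot S,\dot\Sigma)$ satisfying the hypothesis of Lemma 3.1(ii), which is a contradiction. ∎

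## 5. The effective radius

### 5.1. Elimination of the boundary layer

Let $\Gamma$ be Lipschitz on $[0,\pi]$ and positive on $[0,\pi)$. We remove the first transverse mode on the left of the interface $x=0$:

$$\mathcal V=\big\{U-\mathbf 1_{x<0}\,f_U(x)\phi(y):\ U\in H^1_0(\Omega_\Gamma)\big\},\qquad \gamma(u)=\int_0^\pi u(0^+,y)\phi(y)\,dy .$$

This is a Hilbert space for the piecewise $H^1$ norm. The jump of $u\in\mathcal V$ at $x=0$ is $\gamma(u)\phi$. With gradients taken separately on each side, let

$$\mathfrak q(u,v)=\int_{\Omega_\Gamma}\big(\nabla u\cdot\nabla\bar v-\lambda e^{2\theta x/\pi}u\bar v\big).$$

The value $\theta=0$ is allowed. On $x<0$ we have $\int|\nabla u|^2\ge4\int|u|^2$. So if $|\lambda|\le2$ and $\operatorname{Re}\theta\ge0$,

$$\operatorname{Re}\int_{x<0}\big(|\nabla u|^2-\lambda e^{2\theta x/\pi}|u|^2\big)\ge\frac12\int_{x<0}|\nabla u|^2.\tag{5.1}$$

Whenever $\mathfrak q$ is coercive, let $u_0\in\mathcal V$ solve $\mathfrak q(u_0,v)=\overline{\gamma(v)}$ for all $v\in\mathcal V$. We define the Neumann-to-Dirichlet coefficient $\ell=\gamma(u_0)$. For real parameters,

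$$1/\ell=\min\{\mathfrak q(v,v):\gamma(v)=1\}.\tag{5.2}$$

Let $g$ be the entire solution of

$$g''=(1-\lambda e^{2\theta x/\pi})g,\qquad g(0)=\ell,\quad g'(0)=-1.\tag{5.3}$$

**Lemma 5.1.** *If $\lambda$ is an eigenvalue of (2.1) and $\mathfrak q$ is coercive, then $g$ is a multiple of $J_\nu(\nu\sqrt\lambda\,e^{x/\nu})$.*

*Proof.* Let $U$ be an eigenfunction and $f=f_U$. On $x<0$, the function $f$ is a square integrable solution of the equation in (5.3). It is therefore a multiple of $J_\nu(\nu\sqrt\lambda e^{x/\nu})$.

Let $u=U-\mathbf 1_{x<0}f\phi$. Test (2.1) against $v+\gamma(v)\mathbf 1_{x<0}e^x\phi$, with $v\in\mathcal V$, and integrate the first mode by parts. This gives $\mathfrak q(u,v)+f'(0)\overline{\gamma(v)}=0$. Hence $u=-f'(0)u_0$ and $f(0)=-\ell f'(0)$. Finally $f'(0)\ne0$, since $U\ne0$. ∎

**Lemma 5.2.** *Given $C_0>0$, there is $\delta>0$ such that the following holds. Let $0<\rho\le1$, $|\ell|\le C_0\rho^{-1/2}$, $|t|\le\delta\rho$ and $|\theta|\le\delta\rho^{3/2}$. Then $g$ has exactly one zero $w$ in the disc $|x|<2C_0\rho^{-1/2}$. It is holomorphic in $(\ell,t,\theta)$, and real when they are real. If $\rho^{1/2}\ell\to\Lambda$, $(\lambda-1)/\rho\to\zeta$ and $\theta\rho^{-3/2}\to0$, then*

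$$\rho^{1/2}w\to\frac{\arctan(\sqrt\zeta\,\Lambda)}{\sqrt\zeta}=\Lambda-\frac{\zeta\Lambda^3}3+\frac{\zeta^2\Lambda^5}5-\cdots$$

*Proof.* In the variable $X=\rho^{1/2}x$, the coefficient in (5.3) is $O(\delta)$ on $|X|\le2C_0$. So $\rho^{1/2}g=\rho^{1/2}\ell-X+O(\delta)$ there, and Rouché's theorem applies. In the limit, $\rho^{1/2}g$ tends to $\Lambda\cos(\sqrt\zeta X)-\sin(\sqrt\zeta X)/\sqrt\zeta$. ∎

Thus $w$ is the zero of $g$ nearest to the origin. We call $\nu e^{w/\nu}$ the *effective radius* of the triangle at energy $\lambda$.

### 5.2. Sharp ends

Set

$$\Lambda(\zeta)=-\frac{\mathrm{Ai}(-\zeta)}{\mathrm{Ai}'(-\zeta)},\qquad W(\zeta)=\frac{\arctan(\sqrt\zeta\,\Lambda(\zeta))}{\sqrt\zeta}.$$

Airy's equation gives $\Lambda'=1+\zeta\Lambda^2$, so $\Lambda=\Lambda_0+\zeta+\frac12\Lambda_0^2\zeta^2+\cdots$. Here $\Lambda_0=-\mathrm{Ai}(0)/\mathrm{Ai}'(0)=1.3717\ldots$ and $\Lambda_0^3=2.581\ldots$ Consequently

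$$W''(0)=\Lambda_0^2\big(\tfrac25\Lambda_0^3-1\big)\neq0.\tag{5.4}$$

**Proposition 5.3.** *Let $\Gamma$ be given by (2.2). There are $\delta,C>0$ such that the following holds for $0<\beta_0\le\delta$, $0<\theta_0\le\delta\beta_0$ and $\rho=(2\beta_0/\pi)^{2/3}$. The form $\mathfrak q$ is coercive at the real points of the polydisc*

$$|t|<\delta\rho,\qquad|\theta/\theta_0-1|<\delta,\qquad|\beta/\beta_0-1|<\delta .$$

*The function $w(t,\theta,\beta)$ extends holomorphically to this polydisc, with $|w|\le C\rho^{-1/2}$. If $\beta_0\to0$ and $\theta_0/\beta_0\to0$, then*

$$\rho^{1/2}w(\rho\zeta,\theta_0,s\beta_0)\to s^{-1/3}W(s^{-2/3}\zeta)$$

*locally uniformly for $|\zeta|<\delta$ and $|s-1|<\delta$.*

*Proof.* Let $q=2\beta_0/\pi$, so that $T_q^+=\{x>0,\ 0<y<\pi-\beta_0x\}$. For real parameters, the map $(x,y)\mapsto(\chi(x),y)$ with $\chi(x)=\Gamma(\pi-\beta_0x)$ sends $T_q^+$ onto $\Omega_\Gamma\cap\{x>0\}$ and fixes the interface. The space $\mathcal V$ becomes independent of $(\theta,\beta)$. The part of $\mathfrak q(u,u)$ on the right of the interface becomes

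$$\int_{T^+_q}\frac{|\partial_xu|^2}{\chi'}+\chi'\big(|\partial_yu|^2-|u|^2\big)+\chi'\big(1-e^{t+2\chi/\nu}\big)|u|^2,\tag{5.5}$$

where $\chi'(x)=\beta_0\cot(\beta+\theta-\beta_0x/\nu)$.

*Bounds.* The expression (5.5) is holomorphic on the polydisc. There we have

$$\chi'=1+O(\delta),\qquad |e^{2\chi/\nu}-1|\le C\,(\theta_0/\beta_0)\,qx .$$

On the half-line, $\int_0^\infty(|G'|^2+X|G|^2)\,dX$ dominates a positive multiple of $\|G\|^2+|G(0)|^2$. Rescaling this inequality and using (4.1), we get on $T_q^+$

$$\int qx|u|^2+\rho\|u\|^2+\rho^{1/2}|\gamma(u)|^2\le C\,\mathcal E(u).$$

The integral of $|\partial_yu|^2-|u|^2$ over each vertical slice is nonnegative. It follows that (5.5) equals $(1+O(\delta))\mathcal E(u)$.

Together with (5.1), this proves coercivity for small $\delta$. It also shows that $|\gamma(u)|^2\le C_0\rho^{-1/2}\operatorname{Re}\mathfrak q(u,u)$, with $C_0$ independent of $\delta$. So $\ell$ is holomorphic and $|\ell|\le C_0\rho^{-1/2}$. After decreasing $\delta$, Lemma 5.2 applies.

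*Limit.* First take $(\theta,\beta)=(\theta_0,\beta_0)$ and $t=\rho\zeta$, with $\zeta\le0$. Then (5.5) equals $(1+o(1))\big(\mathcal E(u)-\rho\zeta\|u\|^2\big)$, uniformly in $u$.

We bound the minimum (5.2) from below by (5.1) and (4.1). We bound it from above by (4.2), with $g(x)=G(\rho^{1/2}x)$ for a compactly supported $G$, extending $u$ by $0$ for $x<0$. Both bounds have the same limit:

$$\frac1{\rho^{1/2}\ell}\to\inf_{G(0)=1}\int_0^\infty\big(|G'|^2+(X-\zeta)|G|^2\big)\,dX=\frac1{\Lambda(\zeta)} .$$

Apply this with $s\beta_0$ in place of $\beta_0$, for real $s$ near $1$. We obtain $\rho^{1/2}\ell(\rho\zeta,\theta_0,s\beta_0)\to s^{-1/3}\Lambda(s^{-2/3}\zeta)$. Vitali's theorem extends the convergence to complex $\zeta$ and $s$, and Lemma 5.2 concludes. ∎

### 5.3. Blunt ends

**Proposition 5.4.** *Fix $b_0>0$ and let $\Gamma$ be given by (2.3). There are $\delta,C>0$ such that the following holds for $0<\theta_0\le\delta$. The form $\mathfrak q$ is coercive at the real points of the set*

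$$|t|<\delta,\qquad|\theta/\theta_0-1|<\delta,\qquad\operatorname{dist}(b,[-b_0,b_0])<\delta .$$

*The function $w(t,\theta,b)$ extends holomorphically to this set, is even in $b$, and satisfies $|w|\le C$. As $\theta\to0$, it converges locally uniformly to the function $w_0(t,b)$ associated with $\theta=0$ and $\Gamma(y)=L+b(\pi/2-y)$.*

*Proof.* The map $(x,y)\mapsto(x\Gamma(y),y)$ sends a fixed rectangle onto $\Omega_\Gamma\cap\{x>0\}$. On this rectangle, the coefficients of $\mathfrak q$ are holomorphic in $(t,\theta,b)$, including at $\theta=0$.

Let $t=\theta=0$ and $b\in[-b_0,b_0]$. The right part of $\mathfrak q(u,u)$ is then at least $\int_{x>0}|\partial_xu|^2$. This controls $\int_{x>0}|u|^2$, since $u$ vanishes on the oblique side. So the right part is coercive in $H^1$, and it remains so for nearby complex parameters. With (5.1), we see that $\ell$ is holomorphic and bounded. It is even in $b$, by reflection.

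As $\theta\to0$, the coefficients converge uniformly on the rectangle, and boundedly and pointwise on $x<0$. Uniform coercivity then implies that $u_0$ converges in $\mathcal V$. It remains to apply Lemma 5.2 with $\rho=1$. ∎

We now show that $w_0$ retains enough information about $b$. For $b_1,b_2\in[0,b_0]$, set

$$D(t)=\frac{w_0(t,b_2)-w_0(t,b_1)}{b_2^2-b_1^2}.\tag{5.6}$$

When $b_1=b_2$, this means the derivative with respect to $b^2$.

**Lemma 5.5.** *The functions $1$, $Y$ and $D$ are linearly independent near $t=0$.*

*Proof.* We take $\theta=0$ and move to energies below the threshold: $\lambda=1-\kappa^2$ with $\kappa>0$. Then

$$\mathfrak q(v,v)=\int\big(|\partial_xv|^2+\kappa^2|v|^2\big)+\int\big(|\partial_yv|^2-|v|^2\big),\tag{5.7}$$

and the last integral is nonnegative. So $\mathfrak q$ is coercive for every positive $\Gamma$.

*Step 1: two bounds.* Let $\gamma(v)=1$. Drop the last integral in (5.7) and minimize on each horizontal line. Since $\|v(0^-,\cdot)\|^2=\|v(0^+,\cdot)\|^2-1$, the Cauchy–Schwarz inequality gives

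$$\mathfrak q(v,v)+\kappa\ge\kappa\int_0^\pi(1+\coth\kappa\Gamma)\,|v(0^+,y)|^2dy\ge\frac{2\kappa}{1-R},\qquad R=\int_0^\pi\phi^2e^{-2\kappa\Gamma}dy .$$

Hence $\kappa\ell\le(1-R)/(1+R)<1$. So $g$ has exactly one real zero $w(\kappa,\Gamma)$, given by $\tanh\kappa w=\kappa\ell$. The test function $\phi(y)\sinh\big(\kappa(\min\Gamma-x)\big)$ on $0<x<\min\Gamma$ bounds $\ell$ from below. Altogether,

$$\min\Gamma\le w(\kappa,\Gamma)\le-\frac1{2\kappa}\log\int_0^\pi\phi^2e^{-2\kappa\Gamma}dy.\tag{5.8}$$

In particular, $w_0$ continues as a real-analytic function of $(\lambda,b)$ to all $\lambda<1$. So $D$ is analytic in $\lambda$ across $\lambda=0$, whereas $Y(\log\lambda)$ blows up there. In a linear relation between $1$, $Y$ and $D$, the coefficient of $Y$ must therefore vanish. It remains to prove that $D$ is not constant as a function of $\kappa\in(0,\infty)$.

*Step 2: translation.* Let $c>0$. In $\Omega_{\Gamma+c}$, the modes decouple on $x<c$, so (5.2) gives

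$$\frac1{\ell(\Gamma+c)}=\min_{f(0)=1}\Big\{\int_0^c\big(|f'|^2+\kappa^2|f|^2\big)+\frac{|f(c)|^2}{\ell(\Gamma)}\Big\}=\kappa\coth\big(\kappa(c+w(\kappa,\Gamma))\big).$$

Thus $w(\kappa,\Gamma+c)=w(\kappa,\Gamma)+c$. For $b\ge0$ and $\Gamma=c+b(\pi-y)$, the number $\hat w(\kappa,b)=w(\kappa,\Gamma)-c$ is then independent of $c$, and

$$w_0=L-\tfrac\pi2b+\hat w .$$

By (5.8), $0\le\hat w\le\pi b$, and $\hat w\to0$ as $\kappa\to\infty$.

*Step 3: monotonicity.* We claim that $\partial_b\hat w>0$. Choose a nonzero $\psi\in C_c^\infty(0,\pi)$ with $0\le\psi\le\pi-y$. By (5.2), $\ell(\Gamma+\varepsilon(\pi-y))\ge\ell(\Gamma+\varepsilon\psi)$ for $\varepsilon>0$. Hadamard's variational formula [10, Chapter 5] gives

$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\ell(\Gamma+\varepsilon\psi)=\int_0^\pi\psi(y)\,|\partial_nu_0(\Gamma(y),y)|^2\,dy .$$

If this integral vanished, $u_0$ would have zero Cauchy data on a segment. It would then vanish for $x>0$, contradicting $\gamma(u_0)=\ell>0$. This proves the claim.

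*Step 4: dilation.* Let $\mu\ge1$. Replace $\Gamma$, $\kappa$, $v$ by $\mu\Gamma$, $\kappa/\mu$, $v(\cdot/\mu,\cdot)$. The two integrals in (5.7) are multiplied by $\mu^{-1}$ and $\mu$, respectively. Hence $\ell(\kappa/\mu,\mu\Gamma)\le\mu\ell(\kappa,\Gamma)$, and $\hat w(\kappa/\mu,\mu b)\le\mu\hat w(\kappa,b)$. Differentiating at $\mu=1$ gives

$$b\,\partial_b\hat w\le\partial_\kappa(\kappa\hat w).\tag{5.9}$$

*Step 5: the three cases.*

- If $b_1<b_2$, then $\hat w(\kappa,b_2)-\hat w(\kappa,b_1)$ is positive and tends to $0$ as $\kappa\to\infty$. So $D$ is not constant.
- Let $b_1=b_2=b>0$, and suppose that $D$ is constant. Then $\partial_b\hat w$ is a constant $c_0$, and $c_0>0$ by Step 3. Integrating (5.9) from $0$ gives $\hat w\ge bc_0$ for all $\kappa$. This contradicts Step 2.
- Let $b_1=b_2=0$. By (5.8), $w_0=L$ at $b=0$. Expanding the upper bound in (5.8) to second order in $b$ gives $D\le-\kappa\int_0^\pi(y-\pi/2)^2\phi^2dy$. So $D\to-\infty$ as $\kappa\to\infty$. ∎

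### 5.4. The quantization rule

**Proposition 5.6.** *Consider triangles with $\theta/\beta\to0$. Normalize them by (2.2) if $\beta\to0$, and by (2.3) if $b\le b_0$. Let $t_n=\log\lambda_n$, with $n$ fixed. Then*

$$t_n=(2/\nu)^{2/3}(z_n+o(1)),\tag{5.10}$$

*and, far enough along the sequence, we have exactly*

$$t_n+\frac2\nu\,w(t_n)=m_n(\nu).\tag{5.11}$$

*Proof.* In both normalizations, the triangle is the image of $T_{p,q}$ by a similarity of ratio $1+O(\theta)$. Since $p\sim2/\nu$, Proposition 4.1 gives (5.10). In particular, $t_n$ eventually lies in the disc of Proposition 5.3 or 5.4.

By Lemma 5.1, $\nu\exp(t_n/2+w(t_n)/\nu)$ is a positive zero of $J_\nu$. So the left side of (5.11) equals $m_k(\nu)$ for some $k$. Now $w/\nu=O(\theta\beta^{-1/3})=o(\theta^{2/3})$. Since $m_k$ increases with $k$, (2.4) and (5.10) force $k=n$. ∎

## 6. Counting common eigenvalues

### 6.1. Proof of Proposition 2.4

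We may assume that $N_j\ge3$, that $\beta\le\tilde\beta$, and that both angles converge. Normalize each triangle by (2.2) if its middle angle tends to $0$, and by (2.3) otherwise, with a common $b_0$. Set

$$\rho=(2\beta/\pi)^{2/3}\ \text{ if }\beta\to0,\qquad\rho=1\ \text{ otherwise}.$$

In both cases $\nu^{-1}\rho^{-3/2}\to0$.

After normalization, there is a number $\sigma$ such that $\tilde t_n=t_n+\sigma$ for $n\le N_j$. Let $\eta=\log(\tilde\nu/\nu)$. Applying (5.10) with $n=1,2$, we find

$$\eta\to0,\qquad\sigma=o(\nu^{-2/3})=o(\rho).$$

#### 6.1.1. A function vanishing at the common eigenvalues

Let $w$ and $\tilde w$ be the functions of $t$ attached to the two triangles. Let $w^\sharp$ be obtained from $\tilde w$ by replacing $\tilde\theta$ with $\theta$, while keeping the other parameter, $\tilde\beta$ or $\tilde b$. By Propositions 5.3 and 5.4, all three are holomorphic and $O(\rho^{-1/2})$ on a disc $|t|<\delta\rho$, where we may take $\delta\le\frac12$.

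With $\Phi$ as in Lemma 2.1, define on $|t|\le\delta\rho/2$

$$G(t)=t+\sigma+\frac2{\tilde\nu}\tilde w(t+\sigma)-\Phi\Big(t+\frac2\nu w(t)\Big).$$

Apply (5.11) to both triangles. For each fixed $n$ and large $j$, we get

$$G(t_n)=0\quad\text{if }n\le N_j.\tag{6.1}$$

Cauchy's estimates in $t$ and $\theta$ give

$$\frac2{\tilde\nu}\tilde w(t+\sigma)-\frac2\nu w^\sharp(t)=O\big(\nu^{-1}\rho^{-1/2}(|\eta|+|\sigma|/\rho)\big)=o(|\sigma|+\rho|\eta|).$$

Since $w/\nu=o(\rho)$, Lemma 2.1 gives

$$\Phi\Big(t+\frac2\nu w(t)\Big)=t+\frac2\nu w(t)+\eta Y(t)+o(\rho|\eta|).$$

Therefore, uniformly on the disc,

$$G(t)=\sigma-\eta Y(t)+\frac2\nu\big(w^\sharp(t)-w(t)\big)+o(|\sigma|+\rho|\eta|).\tag{6.2}$$

#### 6.1.2. The limit functions

We now find numbers $d=d_j$ and holomorphic functions $Y_*$ and $D$ such that, uniformly on $|\zeta|\le\delta/2$,

$$\rho^{-1}Y(\rho\zeta)\to Y_*(\zeta),\qquad\rho^{1/2}(w^\sharp-w)(\rho\zeta)=d\,\big(D(\zeta)+o(1)\big).\tag{6.3}$$

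*Case $\beta\to0$.* Here $Y_*(\zeta)=-\frac23\zeta$. Take $d=1-\beta/\tilde\beta$, and assume that $\tilde\beta/\beta\to s\in[1,\infty]$.

- If $1<s<\infty$, Proposition 5.3 gives (6.3) with
$$D(\zeta)=\frac{s^{-1/3}W(s^{-2/3}\zeta)-W(\zeta)}{1-s^{-1}}.$$
- If $s=1$, we use the convergence of derivatives in Proposition 5.3, and $D=-\frac13W-\frac23\zeta W'$.
- If $s=\infty$, then $\rho^{1/2}w^\sharp=O((\beta/\tilde\beta)^{1/3})\to0$, and $D=-W$.

In all three cases,

$$D''(0)=-\frac{1-s^{-5/3}}{1-s^{-1}}\,W''(0),$$

where the fraction is read as $\frac53$ for $s=1$ and as $1$ for $s=\infty$. By (5.4), $D''(0)\ne0$. Hence a nontrivial linear combination of $1,Y_*,D$ vanishes at $0$ to order at most $2$.

*Case $\beta\not\to0$.* Here $\rho=1$ and $Y_*=Y$. Take $d=\tilde b^2-b^2$, and assume that $b\to b_1$ and $\tilde b\to b_2$. By Proposition 5.4, $w$ is holomorphic in $b^2$ near $[0,b_0^2]$, and converges to $w_0$ with its derivatives. So (6.3) holds with $D$ given by (5.6). By Lemma 5.5, a nontrivial linear combination of $1,Y_*,D$ vanishes at $0$ to finite order.

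#### 6.1.3. End of the proof

The triangles are not congruent, so $(\sigma,\eta,d)\ne0$. Let

$$M=|\sigma|+\rho|\eta|+2\nu^{-1}\rho^{-1/2}|d|>0 .$$

By (6.2) and (6.3), along a subsequence, $G(\rho\zeta)/M$ converges uniformly to a nontrivial linear combination of $1,Y_*,D$. Let $k<\infty$ be its order of vanishing at $0$. We have $k\le2$ if $\beta\to0$.

By Hurwitz's theorem, $G(\rho\,\cdot)$ eventually has exactly $k$ zeros, with multiplicity, in a small fixed disc around $0$. By (5.10), the points $t_1/\rho,\dots,t_{k+1}/\rho$ are eventually distinct and tend to $0$. In view of (6.1), $N_j\le k$ for large $j$ in the subsequence. ∎

### 6.2. Proof of Proposition 2.2

This case is essentially the theorem of Chang and DeTurck [2]. We include a proof in the form we need.

Suppose that $N_j\to\infty$, and rescale so that $\lambda_1=1$. Regard a pair of triangles as a point of $\mathbb R^6$ through its side lengths. Along a subsequence, $(T_j,\tilde T_j)$ converges to a pair $\mathbf p$ of nondegenerate triangles with the same spectrum.

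Consider the infinitely many $n$ for which $\lambda_n<\lambda_{n+1}$ at $\mathbf p$. For these, the coefficients of $P_n(z;T)-P_n(z;\tilde T)$ are analytic germs at $\mathbf p$. The ring of such germs is Noetherian. So the ideal they generate is generated by finitely many of them.

Let $Z$ be the set of non-congruent pairs near $\mathbf p$ at which these generators vanish. It is semianalytic, and it contains $(T_j,\tilde T_j)$ for large $j$. The curve selection lemma [13] says that a point in the closure of a semianalytic set is the origin of an analytic arc which lies in the set for small positive parameter. Let $(T(\tau),\tilde T(\tau))$, $|\tau|<\tau_0$, be such an arc, issuing from $\mathbf p$ and lying in $Z$ for $\tau>0$.

Every element of the ideal vanishes on this arc for small $\tau>0$. Label the eigenvalues analytically as in Proposition 1.1(iii). For each $n$ as above, the $n$ lowest branches at $\tau=0$ agree for the two triangles, up to order, for small $\tau>0$. By analyticity, they agree on the whole arc.

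Hence $T(\tau)$ and $\tilde T(\tau)$ have the same spectrum for all $\tau$. This contradicts Proposition 1.1(iv). ∎

### 6.3. Proof of Theorems 1.2 and 1.3

If Theorem 1.2 were false, there would be non-congruent pairs with $N_j\to\infty$. We may assume that $\theta_j$ and $\tilde\theta_j$ converge.

By Proposition 4.1, $\lambda_2/\lambda_1\to1$ when the smallest angle tends to $0$. By Proposition 1.1(i) and compactness, this ratio stays away from $1$ when the smallest angle is bounded below. So the two limits are either both positive or both zero. Proposition 2.2 excludes the first possibility. Propositions 2.3 and 2.4 together exclude the second.

If Theorem 1.3 were false, there would be non-congruent pairs with $N_j\ge3$ and with $\theta_j/\beta_j$, $\tilde\theta_j/\tilde\beta_j$ and $\beta_j$ all tending to $0$. This contradicts the last assertion of Proposition 2.4. ∎

### 6.4. Conclusion

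The integer $N$ is left undetermined at three places: the Noetherian argument of §6.2, the use of the whole spectrum in Lemma 3.1, and the order of vanishing allowed by Lemma 5.5.

The last two concern model problems which no longer contain the small angle. Our proof would give the conjecture of Antunes and Freitas for all sufficiently thin triangles if two facts were known. The first is that Lemma 3.1 holds with $n=1,2,3$ only. The second is that the Wronskian of $1,Y,D$ at $t=0$ never vanishes in Lemma 5.5. We have not proved either of them.

## References

[1] P. R. S. Antunes, P. Freitas, On the inverse spectral problem for Euclidean triangles, *Proc. R. Soc. A* 467 (2011), 1546–1562.

[2] P.-K. Chang, D. DeTurck, On hearing the shape of a triangle, *Proc. Amer. Math. Soc.* 105 (1989), 1033–1038.

[3] M. Dauge, N. Raymond, Plane waveguides with corners in the small angle limit, *J. Math. Phys.* 53 (2012), 123529.

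[4] C. Durso, *On the inverse spectral problem for polygonal domains*, Ph.D. thesis, MIT, 1988.

[5] P. Freitas, Precise bounds and asymptotics for the first Dirichlet eigenvalue of triangles and rhombi, *J. Funct. Anal.* 251 (2007), 376–398.

[6] L. Friedlander, M. Solomyak, On the spectrum of the Dirichlet Laplacian in a narrow strip, *Israel J. Math.* 170 (2009), 337–354.

[7] J. Gómez-Serrano, G. Orriols, Any three eigenvalues do not determine a triangle, *J. Differential Equations* 275 (2021), 920–938.

[8] D. Grieser, D. Jerison, Asymptotics of eigenfunctions on plane domains, *Pacific J. Math.* 240 (2009), 109–133.

[9] D. Grieser, S. Maronna, Hearing the shape of a triangle, *Notices Amer. Math. Soc.* 60 (2013), 1440–1447.

[10] A. Henrot, M. Pierre, *Shape Variation and Optimization*, European Mathematical Society, 2018.

[11] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

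[12] R. S. Laugesen, B. A. Siudeja, Triangles and other special domains, in *Shape Optimization and Spectral Theory* (A. Henrot, ed.), De Gruyter, 2017.

[13] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.

[14] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[15] T. Ourmières-Bonafos, Dirichlet eigenvalues of asymptotically flat triangles, *Asymptot. Anal.* 92 (2015), 279–312.

[16] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
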